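# Kirchberg's theorem on $C^*(F)\otimes B(H)$ from the Hahn–Banach theorem

Claude

*Autonomous unpublished manuscript*

## §0. Introduction. Main results.

The algebraic tensor product of two $C^*$-algebras carries a unique $C^*$-norm when one of them is nuclear. Kirchberg found that this also happens for a basic pair in which neither algebra need be nuclear. Below, $H$ is any Hilbert space and $C^*(G)$ is the full $C^*$-algebra of a discrete group $G$.

**Theorem 0.1 (Kirchberg [K]).** *For every free group $F$,*
$$C^*(F)\otimes_{\min}B(H)=C^*(F)\otimes_{\max}B(H).$$

Pisier gave a much shorter proof and generalized the result as follows.

**Theorem 0.2 (Pisier [P1]).** *The class of unital $C^*$-algebras $A$ satisfying*
$$A\otimes_{\min}B(H)=A\otimes_{\max}B(H)\tag{1}$$
*is closed under arbitrary unital full free products.*

**Corollary 0.3 ([P1]).** *If $G$ is a free product of amenable discrete groups, then $C^*(G)$ satisfies (1).*

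We obtain both theorems from one short argument. Its tools are the scalar Hahn–Banach theorem, the Cauchy–Schwarz inequality, and the fact that a Gram matrix determines a finite family of vectors up to a unitary. It uses no completely positive or completely bounded maps, no dilation theorem, and no theory of operator spaces or operator systems.

For comparison, Kirchberg's proof goes through the lifting property. The proof of Theorem 0.1 in [P1] uses the factorization of completely bounded maps, the Arveson–Wittstock extension theorem and Stinespring's theorem. Theorem 0.2 needs a further argument there, based on three structural theorems about the Haagerup tensor product. The proofs of Theorem 0.1 in [FP] and [H] use quotients, duals and tensor products of operator systems. Ozawa's proof [O] rests on a sum of squares theorem for free groups, which comes from extending positive definite functions (see [M], [BT], and [JKLM] for a recent generalization). Enders and Shulman [ES] reprove the separable case of Theorem 0.2 in terms of local liftings, which are tied to (1) by another theorem of Kirchberg.

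Our proof has two steps, and each has precedents.

The first, Lemma 2, is an interpolation property of free products. For $\dim H<\infty$ it is due to Fritz [F, §3], who derives it from two descriptions of the coproduct of operator systems. The Gram matrix argument appears there too, and the general statement could be deduced from his by a weak limit. Kavruk [Ka1, Ka2] related coproducts and Riesz interpolation to the lifting and weak expectation properties. We prove the lemma directly for all $H$, using one sublinear functional.

The second, Lemma 3, is a linearization. The strategy of reducing to expressions of degree one is Pisier's [P1], and introducing one unknown per subword is a familiar device (see [A], [P2] for related linearizations). We enforce the relations between the unknowns by a quadratic penalty, as is customary in optimization, and this replaces the extension and dilation theorems. The contribution of this note is the observation that the penalty produces exactly the kind of inequality to which Lemma 2 applies, so that nothing else is needed.

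**Notation.** We write $\otimes$ for the algebraic tensor product and $\otimes_2$ for the Hilbert space one. Except in Remark 4, $C^*$-algebras are unital and nonzero, and representations are unital $*$-homomorphisms into some $B(K)$. They are applied to matrices entrywise.

The norm $\|x\|_{\max}$ is the supremum of $\|\pi(x)\|$ over all representations $\pi$ of $A\otimes B(H)$. The norm $\|x\|_{\min}$ is the operator norm on $L\otimes_2H$, for any faithful realization $A\subset B(L)$. Thus $\otimes_{\min}$ respects inclusions, and $\sigma\otimes\mathrm{id}$ extends to $A\otimes_{\min}B(H)$ for every representation $\sigma$ of $A$.

The free product $A_1*A_2$ is generated by $A_1$ and $A_2$, and any two representations of $A_1$ and $A_2$ on the same space extend jointly to it. Each $A_i$ embeds in $A_1*A_2$, as one sees by mapping onto $A_1\otimes_{\min}A_2$.

## §1. Proofs.

We will express a norm estimate as an inequality $y\le z$, in which $y$ involves only $A_1$ and $z$ only $A_2$. We then insert between them an operator involving neither algebra, so that the two factors can be treated separately. This gives the following statement about a single representation.

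**Theorem 1.** *Let $A=A_1*A_2$ and let $\pi$ be a representation of $A\otimes B(H)$. If $\pi$ is contractive for the minimal norm on $A_1\otimes B(H)$ and on $A_2\otimes B(H)$, then it is so on $A\otimes B(H)$.*

In the next two lemmas $A=A_1*A_2$, and $\mathcal A$ is the dense subalgebra spanned by the products of elements of $A_1\cup A_2$.

**Lemma 2.** *Let $y\in A_1\otimes B(H)$ and $z\in A_2\otimes B(H)$ be self-adjoint, with $y\le z$ in $A\otimes_{\min}B(H)$. Then there is a self-adjoint $b\in B(H)$ such that*
$$y\le 1\otimes b\le z\quad\text{in }A\otimes_{\min}B(H).$$

**Proof.** Realize $A\subset B(L)$ with infinite multiplicity. Write a vector $\xi\in L\otimes H$ as a finite sum $\sum\xi_k\otimes e_k$ with $(e_k)$ orthonormal. The Gram matrix $(\langle\xi_j,\xi_k\rangle)$ defines a finite rank operator $D_\xi$ on $H$, characterized by
$$\operatorname{tr}(bD_\xi)=\langle(1\otimes b)\xi,\xi\rangle\qquad(b\in B(H)).$$
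On the real vector space of self-adjoint finite rank operators $d$ on $H$, put
$$p(d)=\inf\{\langle z\xi,\xi\rangle-\langle y\eta,\eta\rangle\ :\ \xi,\eta\in L\otimes H,\ \ D_\xi-D_\eta=d\}.$$
Every positive matrix is a Gram matrix, so we may choose $D_\xi=d_+$ and $D_\eta=d_-$. This gives $p(d)\le M\operatorname{tr}|d|$, where $M=\max(\|y\|,\|z\|)$. Clearly $p(td)=tp(d)$ for $t>0$. Since $L\oplus L\simeq L$ as representations of $A$, taking direct sums of vectors shows that $p$ is subadditive.

We claim that $p(0)=0$. Suppose $D_\xi=D_\eta$, and expand $\xi$ and $\eta$ along the same finite family $(e_k)$. Then $(\xi_k)$ and $(\eta_k)$ have the same Gram matrix, so $\xi=(u\otimes1)\eta$ for some unitary $u$ on $L$. By freeness, $A$ has a representation $\sigma$ on $L$ with $\sigma(a)=a$ on $A_1$ and $\sigma(a)=u^*au$ on $A_2$. Therefore
$$\langle z\xi,\xi\rangle-\langle y\eta,\eta\rangle=\langle(\sigma\otimes\mathrm{id})(z-y)\eta,\eta\rangle\ge0,$$
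which proves the claim. In particular $p(d)\ge-p(-d)>-\infty$.

By the Hahn–Banach theorem there is a real linear form $f\le p$. As $|f(d)|\le M\operatorname{tr}|d|$, we have $f(d)=\operatorname{tr}(bd)$ for some self-adjoint $b\in B(H)$. The inequality $f\le p$ now says that, for all $\xi,\eta\in L\otimes H$,
$$\langle(1\otimes b)\xi,\xi\rangle-\langle(1\otimes b)\eta,\eta\rangle\le\langle z\xi,\xi\rangle-\langle y\eta,\eta\rangle.$$
Taking $\eta=0$ gives $1\otimes b\le z$, and taking $\xi=0$ gives $y\le1\otimes b$. ∎

**Lemma 3.** *Let $x\in\mathcal A\otimes B(H)$ with $\|x\|_{\min}<1$. For some $n$ there are self-adjoint matrices $y\in M_n(A_1\otimes B(H))$ and $z\in M_n(A_2\otimes B(H))$ such that:*

(i) *$y\le z$ in $M_n(A\otimes_{\min}B(H))$;*

(ii) *if a representation $\pi$ of $A\otimes B(H)$ satisfies $\pi(y)\le\pi(z)$, then $\|\pi(x)\|\le1$.*

**Proof.** Write $x=\sum_{k=1}^nw_k\otimes b_k$, where each $w_k$ is a product of elements of $A_1\cup A_2$. After inserting terms with $b_k=0$, we may assume that $w_1=1$ and that for each $k>1$
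$$w_k=a_kw_{k'}\qquad\text{with } k'<k \text{ and } a_k\in A_1\cup A_2.$$
Let $\pi$ be any representation of $A\otimes B(H)$ on a space $K$. We abbreviate $\pi(a\otimes1)$ and $\pi(1\otimes b)$ to $a$ and $b$. For $\xi=(\xi_1,\dots,\xi_n)\in K^n$ put
$$\Delta(\xi)=\sum_{k>1}\|\xi_k-a_k\xi_{k'}\|^2.$$
Since $\xi_k-w_k\xi_1=(\xi_k-a_k\xi_{k'})+a_k(\xi_{k'}-w_{k'}\xi_1)$, induction on $k$ bounds each $\|\xi_k-w_k\xi_1\|$ by a constant times $\Delta(\xi)^{1/2}$. So there is a constant $c$, independent of $\pi$ and $\xi$, such that
$$\Big\|\sum b_k\xi_k\Big\|\le\|\pi(x)\xi_1\|+c\,\Delta(\xi)^{1/2}.\tag{2}$$

Let $r=\|x\|_{\min}$ and $C=c^2/(1-r^2)$, and consider the inequality
$$\Big\|\sum b_k\xi_k\Big\|^2\le\|\xi_1\|^2+C\Delta(\xi)\qquad\text{for all }\xi\in K^n.\tag{3}$$
Split the sum $\Delta$ as $\Delta_1+\Delta_2$, where all the $a_k$ occurring in $\Delta_i$ belong to $A_i$. Each squared norm in (3) has the form $\langle\pi(R^*R)\xi,\xi\rangle$ for a row matrix $R$ independent of $\pi$. The entries of $R$ lie in $A_i\otimes1$ for the terms of $\Delta_i$, and in $1\otimes B(H)$ for the other two terms. Summing, we get self-adjoint $y\in M_n(A_1\otimes B(H))$ and $z\in M_n(A_2\otimes B(H))$, independent of $\pi$, with
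$$\langle\pi(y)\xi,\xi\rangle=\Big\|\sum b_k\xi_k\Big\|^2-C\Delta_1(\xi),\qquad\langle\pi(z)\xi,\xi\rangle=\|\xi_1\|^2+C\Delta_2(\xi).$$
Thus (3) is equivalent to $\pi(y)\le\pi(z)$.

For (i), let $\pi$ be a faithful representation of $A\otimes_{\min}B(H)$. The right side of (2) is at most $r\|\xi_1\|+(1-r^2)^{1/2}(C\Delta(\xi))^{1/2}$, so (3) follows by Cauchy–Schwarz.

For (ii), take $\xi_k=w_k\xi_1$ in (3). Then $\Delta(\xi)=0$, and (3) reads $\|\pi(x)\xi_1\|\le\|\xi_1\|$. ∎

**Proof of Theorem 1.** Let $x\in\mathcal A\otimes B(H)$ with $\|x\|_{\min}<1$, and take $y\le z$ from Lemma 3. Lemma 2, applied with $H^n$ in place of $H$, gives $b\in M_n(B(H))$ with $y\le1\otimes b\le z$. The first inequality holds in the $C^*$-subalgebra $M_n(A_1\otimes_{\min}B(H))$, and the second in $M_n(A_2\otimes_{\min}B(H))$. By hypothesis $\pi$ defines a representation of each of these, so
$$\pi(y)\le\pi(1\otimes b)\le\pi(z).$$
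Hence $\|\pi(x)\|\le1$. By homogeneity $\pi$ is min-contractive on $\mathcal A\otimes B(H)$. This suffices, since that subspace is dense in $A\otimes B(H)$ for the maximal norm. ∎

**Proof of Theorem 0.2.** Theorem 1 settles the case of two factors, and induction that of finitely many. Now let $A=*_{i\in I}A_i$, and for $J\subset I$ let $A_J=*_{i\in J}A_i$. Then $A_J$ embeds in $A=A_J*A_{I\setminus J}$. For finite $J$, every representation of $A\otimes B(H)$ is therefore min-contractive on $A_J\otimes B(H)$. The union of these subspaces is dense for the maximal norm, so (1) holds. ∎

**Proof of Theorem 0.1.** The algebra $C^*(F)$ is a free product of copies of $C^*(\mathbf Z)$. It remains to recall why this commutative algebra satisfies (1).

Let $U$ be its generator and let $x=\sum_mU^m\otimes b_m$ be a finite sum. Given a representation $\pi$, put $u=\pi(U\otimes1)$ and $\rho(b)=\pi(1\otimes b)$. Then $u$ is a norm limit of finite sums $v=\sum_j\lambda_jq_j$, where $|\lambda_j|=1$ and the $q_j$ are spectral projections of $u$ with sum $1$. The $q_j$ commute with the range of $\rho$, so
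$$\Big\|\sum_mv^m\rho(b_m)\Big\|\le\max_j\Big\|\sum_m\lambda_j^mb_m\Big\|\le\|x\|_{\min}.$$
Letting $v\to u$ gives $\|\pi(x)\|\le\|x\|_{\min}$. ∎

Corollary 0.3 follows from Theorem 0.2, because $C^*(*_iG_i)=*_iC^*(G_i)$ and the $C^*$-algebra of an amenable discrete group is nuclear [L].

The main results are now proved. We close by recovering two complements from [P1].

**Remark 4.** Theorem 0.2 also holds for the free product $A$ in the category of not necessarily unital $C^*$-algebras.

First, (1) passes from $A_i$ to the algebra $\tilde A_i$ obtained by adjoining a unit. Indeed, let $\pi$ be a representation of $\tilde A_i\otimes B(H)$ and let $(e_\alpha)$ be an approximate unit of $A_i$. The strong limit $P$ of $\pi(e_\alpha\otimes1)$ is a projection commuting with $\pi$, and
$$\|\pi(x)P\|\le\sup_\alpha\|\pi(x(e_\alpha\otimes1))\|\le\|x\|_{\min}.$$
On the range of $1-P$, $\pi$ factors through $(\tilde A_i/A_i)\otimes B(H)=B(H)$, so it is min-contractive there too.

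Hence $*_i\tilde A_i$ satisfies (1). By the universal properties, this algebra is $\tilde A$. A nondegenerate representation of $A\otimes B(H)$ comes from commuting representations of the two factors, so it extends to $\tilde A\otimes B(H)$. Thus $A$ satisfies (1).

For a von Neumann algebra $N$ and $x\in A\otimes N$, let $\|x\|_{\rm nor}$ be the supremum of $\|\pi(x)\|$ over the representations $\pi$ of $A\otimes N$ that are normal on $N$. The case of $C^*(F)$ in the next statement is due to Kirchberg [K]; see [P1, Theorem 17].

**Theorem 5.** *For a fixed von Neumann algebra $N$, the equality $A\otimes_{\rm nor}N=A\otimes_{\max}N$ is preserved by unital free products. In particular it holds for $A=C^*(F)$.*

**Proof.** Let $A=A_1*A_2$. Tensoring a representation of $A_1\otimes N$ with a representation of $A_2$ gives a representation of $A\otimes N$. Hence $A_1\otimes_{\rm nor}N\subset A\otimes_{\rm nor}N$ isometrically, and likewise for $A_2$. All the proofs from Lemma 3 to Theorem 0.1 then apply with $(N,\mathrm{nor})$ in place of $(B(H),\min)$, once Lemma 2 is known in this setting.

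For that, define $p(d)$ for self-adjoint $d\in N_*$ as the infimum of $\langle\pi(z)\xi,\xi\rangle-\langle\pi(y)\eta,\eta\rangle$. Here $\pi$ runs over the representations that are normal on $N$, and $\xi,\eta$ over the vectors whose functionals on $N$ satisfy $\omega_\xi-\omega_\eta=d$. The Jordan decomposition and the GNS construction give $p(d)\le M\|d\|$. As before, $p$ is subadditive and positively homogeneous.

If $\omega_\xi=\omega_\eta$, then $b\eta\mapsto b\xi$ $(b\in N)$ defines a partial isometry $v$ commuting with $N$. In the representation $\pi\oplus\pi$, the unitary
$$u=\begin{pmatrix}v&1-vv^*\\1-v^*v&v^*\end{pmatrix}$$
commutes with $N$ and takes $\eta\oplus0$ to $\xi\oplus0$. Conjugating only the action of $A_2$ by $u$ gives $p(0)=0$, as in Lemma 2. A linear form $f\le p$ is bounded, so it is given by a self-adjoint $b\in(N_*)^*=N$. Then $y\le1\otimes b\le z$ in $A\otimes_{\rm nor}N$. ∎
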